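\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\bO}{\mathsf{O}}
\newcommand{\bI}{\mathsf{I}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ESL}{ESL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Fix}{Fix}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Generalised Kummer surfaces for arbitrary finite group actions}
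\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in every characteristic, the quotients of abelian surfaces by finite groups or finite group schemes that are birational to K3 surfaces. The action need not preserve the group law, and nothing is assumed about the singularities of the quotient. There are $31$ types. In six of them the group fixes no point, and four of these six exist only in positive characteristic. We construct each type in every characteristic in which it is possible. Conversely, we prove that a normal K3 surface with the singularities of one of these types, in such a characteristic, is a quotient of an abelian surface. Finally, we show that each of the twelve types which force the abelian surface to be supersingular is realised by a unique action.
\end{abstract}

\maketitle

\section{Introduction}

Outside characteristic two, dividing an abelian surface by $\pm1$ produces sixteen nodes, and resolving them gives a K3 surface. Other finite groups lead to further K3 surfaces whose geometry is controlled by an abelian surface, and one would like to have the complete list.

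Throughout, $k$ is an algebraically closed field of characteristic $p\geq0$ and $A$ is an abelian surface over $k$. If $p>0$, we write $f(A)$ for its $p$-rank, so that $A$ is supersingular exactly when $f(A)=0$.

\begin{definition}
A \textbf{normal K3 surface} is a projective surface with at worst rational double points whose minimal resolution is a K3 surface. It is a \textbf{generalised Kummer surface} if it is isomorphic to the quotient of an abelian surface by a finite group.
\end{definition}

Over the complex numbers, Fujiki \cite{Fu} classified the relevant actions. They give ten configurations of singularities, two of which come from groups that fix no point; see Roulleau \cite{Ro}. In positive characteristic, Katsura \cite{Ka87} gave a criterion for the quotient to be K3 when $p\neq2$, and listed the groups for $p>5$. Rybakov \cite{Ry} found the singularities when $p\nmid|G|$. Gonzalez-Hernandez \cite{GH} then treated the case $p\mid|G|$ and obtained a table of $25$ cases.

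These lists in positive characteristic all assume that $G$ preserves the group law. The main theorem of \cite{GH} also includes Katsura's conditions in its statement, among them that $A/G$ has only rational double points. We remove both restrictions.

Translations can be discarded from the start. The automorphism scheme of the variety $A$ is $A\rtimes\Aut(A,0)$, and the second factor is constant. If $\mathcal G$ is a finite subgroup scheme and $\mathcal N=\mathcal G\cap A$, then $G=\mathcal G/\mathcal N$ is a finite group acting without translations on the abelian surface $A/\mathcal N$, and $A/\mathcal G=(A/\mathcal N)/G$. The next theorem therefore covers every finite group scheme action.

An action is \textbf{symplectic} if it fixes a non-zero regular $2$-form, and \textbf{rigid} if each $g\neq1$ has a finite non-empty set of fixed points. We write $Q_{4n}$ for the binary dihedral group of order $4n$, and $\bT=\SL_2(\FF_3)$, $\bO=\ESL_2(\FF_3)$, $\bI=\SL_2(\FF_5)$ for the binary tetrahedral, octahedral and icosahedral groups.

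\begin{theorem}\label{main}
Let $G\neq1$ be a finite group of automorphisms of the variety $A$ that contains no non-trivial translation. The following are equivalent.
\begin{enumerate}
\item[(a)] $A/G$ is birational to a K3 surface.
\item[(b)] $A/G$ is a normal K3 surface.
\item[(c)] The action is rigid and symplectic, and if $p$ divides $|G|$ then $A$ is not supersingular.
\end{enumerate}
If they hold, then $G$, $p$, $f(A)$ and the singularities of $A/G$ are as in one of the $31$ rows of Table~\ref{table}. The group $G$ fixes no point exactly in the rows marked $*$. Every row occurs over $k$ whenever $p$ satisfies its conditions, and with every $p$-rank that it allows.
\end{theorem}

\begin{table}[htbp]
\centering\small
\begin{tabular}{llll}
\toprule
$G$ & Conditions & Singularities of $A/G$ & \\
\midrule
\multicolumn{4}{l}{\textbf{Classical rows.} If $p>0$, then $f(A)\in\{0,2\}$, or $G=C_2$ and $f(A)$ is arbitrary.}\\[2pt]
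$C_2$ & $p\neq2$ & $16A_1$ &\\
$C_3$ & $p\neq3$ & $9A_2$ &\\
$C_4$ & $p\neq2$ & $4A_3+6A_1$ &\\
$C_6$ & $p\neq2,3$ & $A_5+4A_2+5A_1$ &\\
$Q_8$ & $p\neq2$ & $4D_4+3A_1$ &\\
$Q_8$ & $p\neq2$ & $2D_4+3A_3+2A_1$ &\\
$Q_8$ & $p\neq2$ & $6A_3+A_1$ & $*$\\
$Q_{12}$ & $p\neq2,3$ & $D_5+3A_3+2A_2+A_1$ &\\
$\bT$ & $p\neq2,3$ & $E_6+D_4+4A_2+A_1$ &\\
$\bT$ & $p\neq2,3$ & $A_5+2A_3+4A_2$ & $*$\\
\midrule
\multicolumn{4}{l}{\textbf{Sporadic rows.} Here $p>0$, $p\nmid|G|$ and $f(A)=0$.}\\[2pt]
$C_5$ & $p\equiv\pm2\bmod5$ & $5A_4$ &\\
$C_8$ & $p\equiv\pm3\bmod8$ & $2A_7+A_3+3A_1$ &\\
$C_{10}$ & $p\equiv\pm2\bmod5$ & $A_9+2A_4+3A_1$ &\\
$C_{12}$ & $p\equiv\pm5\bmod12$ & $A_{11}+A_3+2A_2+2A_1$ &\\
$Q_{16}$ & $p\equiv\pm3\bmod8$ & $2D_6+D_4+A_3+A_1$ &\\
$Q_{16}$ & $p\equiv\pm3\bmod8$ & $A_7+D_4+3A_3$ & $*$\\
$Q_{20}$ & $p\equiv\pm2\bmod5$ & $D_7+A_4+3A_3$ &\\
$Q_{24}$ & $p\equiv\pm5\bmod12$ & $D_8+D_4+2A_3+A_2$ &\\
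$\bO$ & $p\equiv\pm3\bmod8$ & $E_7+D_6+A_3+2A_2$ &\\
$\bO$ & $p\equiv\pm3\bmod8$ & $A_7+D_5+D_4+2A_2$ & $*$\\
$\bI$ & $p\equiv\pm2\bmod5$ & $E_8+D_4+A_4+2A_2$ &\\
$\bI$ & $p\equiv\pm2\bmod5$ & $D_7+D_5+A_4+2A_2$ & $*$\\
\midrule
\multicolumn{4}{l}{\textbf{Wild rows.} Here $p\mid|G|$.}\\[2pt]
$C_2$ & $p=2$, $f(A)=1$ & $2D_8^2$ &\\
$C_2$ & $p=2$, $f(A)=2$ & $4D_4^1$ &\\
$C_4$ & $p=2$, $f(A)=2$ & $2E_7^3+D_4^1$ &\\
$C_6$ & $p=2$, $f(A)=2$ & $E_6^1+D_4^1+4A_2$ &\\
$Q_{12}$ & $p=2$, $f(A)=2$ & $E_8^4+E_7^3+2A_2$ &\\
$C_3$ & $p=3$, $f(A)=2$ & $3E_6^1$ &\\
$C_6$ & $p=3$, $f(A)=2$ & $E_7^1+E_6^1+5A_1$ &\\
$\bT$ & $p=3$, $f(A)=2$ & $E_8^2+E_6^1+D_4+A_1$ &\\
$\bT$ & $p=3$, $f(A)=2$ & $E_7^1+E_6^1+2A_3$ & $*$\\
\bottomrule
\end{tabular}
\medskip
\caption{All generalised Kummer surfaces.}\label{table}
\end{table}

The unstarred rows are those of \cite{GH}, and the two starred classical rows were known over $\mathbb C$. The other four starred rows have no counterpart in characteristic zero and appear to be new. The congruences printed in \cite{GH} also admit $(G,p)=(C_{10},2)$, $(Q_{20},2)$, $(\bO,3)$, $(\bI,2)$ and $(\bI,3)$. These pairs do not occur, by \cite[Section 4]{GH} or by condition (c).

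The table also tells us which normal K3 surfaces are quotients.

\begin{theorem}\label{converse}
A normal K3 surface over $k$ is a generalised Kummer surface if and only if its singularities are those of a row of Table~\ref{table} whose conditions on $p$ are satisfied.
\end{theorem}

Over $\mathbb C$ this is due to Nikulin \cite{Ni75}, Barth \cite{Ba}, Bertin \cite{Be}, Garbagnati \cite{Ga} and Roulleau \cite{Ro}. In positive characteristic it is known for $16A_1$, see \cite[Section 5]{Shim}, and for $9A_2$ by Katsura and Sch\"utt \cite{KS}.

\begin{theorem}\label{unique}
Fix a sporadic row and a characteristic satisfying its conditions. Up to isomorphism, exactly one pair $(A,G)$ over $k$ belongs to that row, and exactly one normal K3 surface has its singularities. The resolution of this surface is supersingular of Artin invariant one.
\end{theorem}

In Section~\ref{s:crit} we determine the groups and compare conditions (a), (b) and (c). In Section~\ref{s:sing} we compute the singularities, and in Section~\ref{s:ex} we construct every row, which completes the proof of Theorem~\ref{main}. Section~\ref{s:spor} treats the uniqueness of the sporadic actions, and Section~\ref{s:conv} proves Theorem~\ref{converse}.

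\section{When the quotient is a K3 surface}\label{s:crit}

In Sections \ref{s:crit}--\ref{s:spor}, the group $G$ contains no non-trivial translation.

\subsection{Rigid actions}
Write $g(x)=g_0x+g(0)$, where $g_0\in\Aut(A,0)$ is the \textbf{linear part}. The map $g\mapsto g_0$ is injective on $G$. The set $\Fix(g)$ is finite and non-empty exactly when $g_0-1$ is an isogeny, and it is then a coset of $\ker(g_0-1)(k)$. Hence being rigid and being symplectic depend only on the linear parts.

Suppose the action is rigid and $g$ has order $n>1$. Then $\Phi_n(g_0)=0$, where $\Phi_n$ is the cyclotomic polynomial, so $g_0$ has characteristic polynomial $\Phi_n^{4/\varphi(n)}$. Therefore
\begin{equation}\label{eq:deg}
n\in\{2,3,4,5,6,8,10,12\},\qquad \deg(g_0-1)=\Phi_n(1)^{4/\varphi(n)}.
\end{equation}
An involution has linear part $-1$. The linear part of a $G$-invariant morphism from $A$ to an abelian variety kills $(g_0-1)A=A$, so a resolution of $A/G$ has trivial Albanese variety.

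\subsection{Rational double points}
If a finite group $H$ acts on $k[[x,y]]$ freely outside the closed point, then $k[[x,y]]^H$ has local fundamental group $H$, by purity. We use Artin's notation for rational double points, in which each symbol in Table~\ref{table} determines the complete local ring. Facts (R1)--(R3) are taken from \cite{Ar77}; see also the tables in \cite[Section 2.3]{GH}. Fact (R4) is from \cite{Shio,Ka78}.
\begin{enumerate}
\item[(R1)] A non-trivial finite group $H\subset\SL_2(k)$ of order prime to $p$ is $C_n$, $Q_{4n}$, $\bT$, $\bO$ or $\bI$. The quotient singularity is $A_{n-1}$, $D_{n+2}$, $E_6$, $E_7$ or $E_8$ respectively, and its root lattice has discriminant group isomorphic to $H^{\mathrm{ab}}$. We call these singularities \textbf{tame}.
\item[(R2)] For $p$ odd, the local fundamental groups of $A_n$ and $D_n$ have order prime to $p$.
\item[(R3)] For $p=2$, the only rational double points with local fundamental group $C_4$, $C_6$, $Q_{12}$ are $E_7^3$, $E_6^1$, $E_8^4$ respectively. For $p=3$, the only ones with group $C_3$, $C_6$, $\bT$ are $E_6^1$, $E_7^1$, $E_8^2$ respectively.
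\item[(R4)] For $p=2$, the surface $A/\pm1$ has singularities $4D_4^1$ if $f(A)=2$ and $2D_8^2$ if $f(A)=1$. It is rational if $f(A)=0$.
\end{enumerate}

Write $e$ for the $\ell$-adic Euler characteristic with compact supports. By \cite{BM}, a smooth projective surface with $K\sim0$ is one of the following:
\begin{itemize}
\item a K3 surface, with $b_1=0$ and $e=24$;
\item an Enriques surface in characteristic two, with $b_1=0$ and $e=12$;
\item an abelian surface, or a (quasi-)hyperelliptic surface with $b_1=b_2=2$. These have $e=0$ and contain no $(-2)$-curve.
\end{itemize}
Suppose that $Z$ is a smooth projective surface, that $Z/\Gamma$ has only rational double points, and that its minimal resolution $X$ has $r$ exceptional curves. Since $H^i(Z/\Gamma,\Q_\ell)=H^i(Z,\Q_\ell)^\Gamma$, we have
\begin{equation}\label{eq:euler}
e(X)=e(Z/\Gamma)+r\leq 2+\dim H^2(Z,\Q_\ell)^\Gamma+r.
\end{equation}

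Recall that a non-zero regular $2$-form pulls back to a non-zero regular $2$-form along any separable dominant rational map of smooth projective surfaces.

\begin{lemma}\label{form}
Let $X\to Y$ be the minimal resolution of a normal projective surface, and let $\eta\neq0$ be a regular $2$-form on $X$.
\begin{enumerate}
\item If $\eta$ has no zero on $Y^{\sm}$, then $K_X\sim0$ and $Y$ has only rational double points.
\item If $Y=A/H$ for a finite group $H$ of automorphisms, then $\eta$ has no zero on $Y^{\sm}$, the action is symplectic, and no $h\neq1$ fixes a curve pointwise.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The divisor of $\eta$ is effective and exceptional. By minimality it has non-negative degree on each exceptional curve, so it vanishes by negative definiteness. All exceptional curves are therefore $(-2)$-curves.

(2) The pull-back of $\eta$ is a non-zero invariant regular form on $A$, so it vanishes nowhere. Hence $A\to Y$ is \'etale over $Y^{\sm}$ and $\eta$ has no zero there.
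\end{proof}

\subsection{The possible groups}

\begin{lemma}\label{prank}
Let $p>0$, and let $g$ of order $n>1$ generate a rigid action.
\begin{enumerate}
\item If $f(A)=1$, then $n=2$.
\item If $f(A)=2$ and $g$ is symplectic, then $\det(g_0\mid T_pA)=1$ and $n\in\{2,3,4,6\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a $g_0$-invariant polarisation.

(1) Since $T_pA\cong\Z_p$, the polynomial $\Phi_n$ has a root in $\Q_p$, and so it splits there. The local-local part of $A[p^\infty]$ has height two, and its endomorphism algebra is a division algebra with centre $\Q_p$. Thus $g_0$ acts on it as a primitive $n$-th root of unity $\zeta\in\Z_p$. Invariance of the polarisation gives $\zeta^2=1$.

(2) We have $H^1(A,\calO_A)=\Hom(T_pA,k)$. Taking $\wedge^2$ and using Serre duality, the determinant is a root of unity in $1+p\Z_p$. So it is $1$, unless $p=2$ and it is $-1$. In that case, pass to an odd power of $g$ so that $n$ is a power of two. Then $\Phi_n$ is irreducible over $\Q_2$, so the characteristic polynomial on $T_2A$ is $(t+1)^2$ or $t^2+1$. Both give determinant $1$, a contradiction.

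The eigenvalues on $T_pA$ are therefore $\zeta^{\pm1}$ for some $\zeta$. Up to isogeny, the polarisation identifies the multiplicative part of $A[p^\infty]$ with the dual of the \'etale part. Hence $\zeta^{\pm1}$ are the only roots of the characteristic polynomial of $g_0$, and $\varphi(n)\le2$.
\end{proof}

\begin{proposition}\label{groups}
If \textup{(c)} holds, then $G$, $p$ and $f(A)$ are as in some row of Table~\ref{table}.
\end{proposition}
\begin{proof}
If $f(A)=1$, then every $g\neq1$ has linear part $-1$, so $G=C_2$.

If $f(A)=2$, then $G\subset\SL_2(\Q_p)$ and its elements have order $1,2,3,4$ or $6$. If $p=0$, the same holds with $\Lie A$ in place of $T_pA$, by the Hodge filtration on $H^1_{\mathrm{dR}}$. So $G$ is $C_2$, $C_3$, $C_4$, $C_6$, $Q_8$, $Q_{12}$ or $\bT$. The quaternion algebras $(-1,-1)_{\Q_2}$ and $(-3,-1)_{\Q_3}$ are not split, so $Q_8\not\subset\SL_2(\Q_2)$ and $Q_{12}\not\subset\SL_2(\Q_3)$. When $p\mid|G|$, this leaves the groups of the wild rows.

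Let $f(A)=0$, so that $p\nmid|G|$. By \eqref{eq:deg}, each $g_0-1$ with $g\neq1$ is \'etale, so $G\subset\SL(\Lie A)$. By (R1) and \eqref{eq:deg}, $G$ appears in a classical or sporadic row.

It remains to check the congruences. Let $g$ have order $n\in\{5,8,10,12\}$. Decompose the contravariant Dieudonn\'e module into eigenspaces for $g_0$, each of rank one:
\begin{equation}\label{eq:dieu}
M=\bigoplus_{i\in(\Z/n)^\times}M_i,\qquad FM_i=p^{e_i}M_{pi},\qquad e_i\in\{0,1\}.
\end{equation}
Since $M/FM$ is the cotangent space and $g$ is symplectic, $\{i:e_i=1\}=\{j,-j\}$ for some $j$. If $p\equiv\pm1\bmod n$, then $M_j\oplus M_{-j}$ is $F$-stable of slope one. This is impossible for supersingular $A$.
\end{proof}

\subsection{Necessity}
The supersingular part of the next proof follows the counting argument of \cite[Section 4]{GH}. The reduction to $C_p$ given there uses a normal subgroup of order $p$, which $\bT$ lacks for $p=3$. Lemma~\ref{form} makes normality unnecessary.

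\begin{proposition}\label{necessary}
Condition \textup{(a)} implies \textup{(b)} and \textup{(c)}.
\end{proposition}
\begin{proof}
The minimal resolution $X$ of $A/G$ has a non-zero regular $2$-form. By Lemma~\ref{form}, $X$ is minimal, hence K3, and (b) holds. The same lemma shows that the action is symplectic, and that any element with a fixed point generates a rigid action.

Let $N$ be the normal subgroup generated by the elements with a fixed point. Then $A/N\to A/G$ is \'etale. Since $X$ is simply connected, $N=G$.

Suppose $p\nmid|G|$. Then $G\to\SL(\Lie A)$ is injective, and a non-trivial semisimple element of $\SL_2$ does not have the eigenvalue $1$. Hence $g_0-1$ is \'etale for $g\neq1$, and the action is rigid.

From now on let $p\mid|G|$. If $f(A)=1$, then by Lemma~\ref{prank} the generators of $N$ have linear part $\pm1$. So $G=C_2$ and the action is rigid.

If $f(A)=2$, then by the same lemma $G=N$ maps to $\SL(T_pA)$. Suppose that $g_0-1$ is not an isogeny. Its kernel contains a non-zero abelian subvariety, which is ordinary, so $g_0$ has the eigenvalue $1$ on $T_pA$. As it has finite order and determinant one, it is trivial on $T_pA$. Then the ordinary abelian variety $(g_0-1)A$ has $p$-rank zero, so $g=1$. Thus the action is rigid.

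Finally, suppose $f(A)=0$ and take $g$ of order $p$. The group $A(k)$ is uniquely $p$-divisible, so $g$ fixes $\frac1p\sum_i g^i(0)$. Hence $\langle g\rangle$ is rigid, and by \eqref{eq:deg} it has exactly one fixed point. The minimal resolution $X'$ of $A/\langle g\rangle$ dominates $X$ separably, so Lemma~\ref{form} applies to it. For $p=2$ this contradicts (R4). For $p$ odd, $X'$ has $K\sim0$ and $b_1=0$, so it is K3, and \eqref{eq:euler} gives $r\geq16$. The unique singular point is then of type $A_r$ or $D_r$, with local fundamental group $C_p$. This contradicts (R2).
\end{proof}

\subsection{Sufficiency}
We now show that no hypothesis on the singularities is needed. The argument refines Katsura's observation that a non-rational singularity forces the quotient to be a rational surface \cite[Theorem 2.11]{Ka87}.

\begin{proposition}\label{sufficient}
If \textup{(c)} holds, then $A/G$ has only rational double points, and its minimal resolution $X$ is a K3 surface or an Enriques surface.
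\end{proposition}
\begin{proof}
A non-zero $2$-form $\eta$ on $A$ descends to a generator of the canonical sheaf on the smooth locus of $A/H$, for each $H\subset G$. So each $A/H$ is Gorenstein with trivial dualising sheaf.

Let $S$ be a Sylow $p$-subgroup of $G$, with $S=1$ if $p\nmid|G|$. We claim that $A/S$ has rational singularities. Let $P$ have stabiliser $H\neq1$ in $S$, and take $P$ as the origin. It suffices to treat the image of $P$ in $Z=A/H$. Since $f(A)>0$, the $p$-group $H$ fixes a non-zero point of $A[p](k)$. Translation by this point commutes with $H$, so $Z$ has a second singular point isomorphic to the first.

Suppose that these two points are not rational, and let $\rho\colon\widetilde Z\to Z$ be the minimal resolution. Then $-K_{\widetilde Z}$ is equivalent to a non-zero effective exceptional divisor. As $\widetilde Z$ has trivial Albanese variety, it is a rational surface. The Leray sequence
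\[
0=H^1(\widetilde Z,\calO)\longrightarrow H^0(Z,R^1\rho_*\calO)\longrightarrow H^2(Z,\calO_Z)\cong k
\]
is then impossible, because its middle term has dimension at least two. This proves the claim.

It follows that $\eta$ is regular on every smooth projective model $W$ of $A/S$. Choose $W$ with a morphism $h\colon W\to X$. The trace map $h_*\omega_W\to\omega_X$ sends $\eta$ to $[G:S]\,\eta$. As $p\nmid[G:S]$, the form $\eta$ is regular on $X$. By Lemma~\ref{form}, the singularities are rational double points and $K_X\sim0$. Finally, $b_1(X)=0$ by rigidity.
\end{proof}

\section{The singular locus}\label{s:sing}

Under (c), the singularities are determined by the stabilisers, through (R1), (R3) and (R4). The use of local fundamental groups to identify the wild singularities is the idea of \cite{GH}.

We first count fixed points in a rigid action, using \eqref{eq:deg}. An element of order $6$, $10$ or $12$ has one fixed point. An element of order $2,3,4,5,8$ prime to $p$ has $16,9,4,5,2$ fixed points respectively. If $f(A)=2$ and the order is a power of $p$, the number is $|T_pA/(g_0-1)T_pA|$, which is $4,3,2$ for order $2,3,4$.

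This settles $G=C_3$ and $G=C_5$. Every other group in the table has a unique involution $\iota$. Put $\Sigma=\Fix(\iota)$ and $\overline G=G/\langle\iota\rangle$.

\begin{lemma}\label{orbits}
Let $p\neq2$, and let a group $G$ of even order from Table~\ref{table} act rigidly. The stabilisers of the $G$-orbits in $\Sigma$, with multiplicity, are as follows.
\[
\begin{array}{ll@{\qquad\quad}ll}
C_2: & 16C_2 & Q_{12}: & Q_{12}+3C_4+C_2\\
C_4: & 4C_4+6C_2 & Q_{20}: & Q_{20}+3C_4\\
C_6: & C_6+5C_2 & Q_{24}: & Q_{24}+Q_8+2C_4\\
C_8: & 2C_8+C_4+3C_2 & \bT: & \bT+Q_8+C_2\ \text{ or }\ C_6+2C_4\\
C_{10}: & C_{10}+3C_2 & \bO: & \bO+Q_{16}+C_4\ \text{ or }\ Q_{12}+C_8+Q_8\\
C_{12}: & C_{12}+C_4+2C_2 & \bI: & \bI+Q_8\ \text{ or }\ Q_{20}+Q_{12}
\end{array}
\]
\[
\begin{array}{ll}
Q_8: & 4Q_8+3C_2\ \text{ or }\ 2Q_8+3C_4+2C_2\ \text{ or }\ 6C_4+C_2\\
Q_{16}: & 2Q_{16}+Q_8+C_4+C_2\ \text{ or }\ C_8+Q_8+3C_4
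\end{array}
\]
\end{lemma}
\begin{proof}
We have $|\Sigma|=16$, and an element of $\overline G$ of order $2,3,4,5,6$ fixes $4,1,2,1,1$ points of $\Sigma$ respectively. This determines the action when $G$ is cyclic. In the other cases we compute stabilisers in $\overline G$ and take their preimages in $G$.

\emph{The groups $Q_{12}$, $Q_{20}$, $Q_{24}$.} Here $\overline G$ is dihedral of order $2n$, with $n=3,5,6$. The rotation subgroup has a unique fixed point, which is therefore fixed by $\overline G$. For $n$ odd, each reflection fixes three more points. This gives three orbits of length $n$, and the remaining points have trivial stabiliser. For $n=6$, the central involution fixes three more points, which form an orbit with stabiliser $C_2^2$. Each of the six reflections fixes one of these, and so fixes two of the remaining twelve points. Those twelve have stabilisers of order at most two, so they form two orbits of length six.

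\emph{The group $Q_8$.} The fixed set of $\overline G=C_2^2$ is empty or a coset of the non-zero group $A[2]^{G}$. So it has $m\in\{0,2,4\}$ points. There are then $3(4-m)/2$ orbits of length two and $1+m/2$ orbits of length four.

\emph{The group $Q_{16}$.} A rotation $a$ of order four fixes two points, which the reflections either fix or exchange. Its square fixes two more, which form an orbit with stabiliser $C_2^2$. The remaining twelve points have stabilisers of order at most two. The four reflections have sixteen fixed points in total, counted with multiplicity. The first pair accounts for eight or none of them, and the second pair for four. So either four or all of the twelve points have a stabiliser of order two.

\emph{The group $\bT$.} Here $\overline G=\mathfrak A_4$. An element of order three acts on the $m$ fixed points of $C_2^2$ and fixes at most one, so $m\neq2$. If $m=4$, the orbits have lengths $1,3,12$. If $m=0$, the points fixed by elements of order three form an orbit of length four, and the twelve points fixed by involutions form two orbits of length six.

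\emph{The group $\bO$.} Here $\overline G=\mathfrak S_4$. If the $\mathfrak A_4$-orbits have lengths $1,3,12$, they are also $\mathfrak S_4$-orbits. Otherwise they have lengths $4,6,6$, and the first is an $\mathfrak S_4$-orbit with stabiliser $\mathfrak S_3$. The two fixed points of an element of order four lie among the other twelve points. Hence both orbits of length six are $\mathfrak S_4$-stable, and one of them has stabiliser $C_4$. That orbit contains both fixed points of every element of order four, so the other has stabiliser $C_2^2$.

\emph{The group $\bI$.} If $\overline G=\mathfrak A_5$ fixes a point, then all other stabilisers are $2$-groups, so the orbits have lengths $1,15$. Otherwise, the unique fixed point of $C_5$, or of $C_3$, is fixed by its normaliser. These normalisers are maximal subgroups of orders $10$ and $6$, so the orbits have lengths $6,10$.
\end{proof}

\begin{proposition}\label{sing}
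If \textup{(c)} holds, then the singularities of $A/G$ are as in Table~\ref{table}, the group $G$ fixes no point exactly in the starred rows, and \textup{(b)} holds.
\end{proposition}
\begin{proof}
We may assume that $|G|$ is even. For $p\neq2$, Lemma~\ref{orbits} describes the orbits in $\Sigma$. For $p=2$, the case $G=C_2$ is (R4). In the other cases $|\Sigma|=4$, and elements of $\overline G$ of order $2$ and $3$ fix $2$ points and $1$ point respectively. The stabilisers are therefore $2C_4+C_2$ for $G=C_4$, $C_6+C_2$ for $G=C_6$, and $Q_{12}+C_4$ for $G=Q_{12}$.

A non-trivial stabiliser of a point outside $\Sigma$ has odd order, so it is a Sylow subgroup $C\cong C_3$ or $C_5$. The cyclic group $C\langle\iota\rangle$ has exactly one fixed point. Hence the number of orbits with stabiliser conjugate to $C$ is
\[
\frac{|\Fix(C)|-1}{[N_G(C):C]}.
\]
The denominator is $2$ for $C_6,C_{10},\bT$. It is $4$ for $C_{12},Q_{12},Q_{20},\bO,\bI$, and $8$ for $Q_{24}$. Applying (R1), (R3) and (R4) now gives the table.

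Every row has at least $16$ exceptional curves, whereas an Enriques surface has $b_2=10$. So (b) follows from Proposition~\ref{sufficient}.
\end{proof}

Note that there are $20$ exceptional curves in each sporadic row, and at most $19$ in every other row. Also, different rows have different singularities.

\section{Examples for every row}\label{s:ex}

\subsection{Actions with a fixed point}
We follow Rybakov's approach \cite{Ry} through division algebras. Let $G\subset D^\times$ be finite, where $D\subset\End^0(A')$ is a division algebra. Choose $N\geq1$ with $NG\subset\End(A')$, and let $A$ be the image of $A'\to\prod_{g\in G}A'$, $x\mapsto(Ngx)_g$. Then $A$ is isogenous to $A'$, and $G$ acts on it by permuting the factors. The action is rigid, because $g-1$ is invertible in $D$ for $g\neq1$.

The group $\pm1$ acts on every abelian surface. The groups $C_3,C_4,C_6\subset\SL_2(\Z)$ act rigidly and symplectically on $E^2$ for every elliptic curve $E$, ordinary or supersingular.

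For $G=Q_8,\bT$ put $q=2$, and for $G=Q_{12}$ put $q=3$. Then $G$ lies in the quaternion algebra $D$ over $\Q$ ramified at $q$ and $\infty$. Let $p\neq q$. Choose an imaginary quadratic field $L$ in which $q$ is inert and, if $p>0$, in which $p$ is split or inert as we please. By Deuring's theorem there is an elliptic curve $E/k$ with $L\subset\End^0(E)$, which is ordinary in the split case and supersingular in the inert case. Since $L$ splits $D$, we have $D\subset M_2(L)\subset\End^0(E^2)$.

For $G=Q_{16},\bO$ put $K=\Q(\sqrt2)$. For $G=Q_{24}$ put $K=\Q(\sqrt3)$, and for $G=Q_{20},\bI$ put $K=\Q(\sqrt5)$. Then $G$ lies in the quaternion algebra $D$ over $K$ ramified exactly at the two real places \cite[Theorem 4.3]{Ry}. The congruence in the table says that $p$ is inert in $K$. So, for $E$ supersingular, comparing local invariants gives
\[
D\cong\End^0(E)\otimes_\Q K\subset\End^0(E^2).
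\]

We have thus obtained rigid actions of all the non-cyclic groups. Those required by the table are symplectic, for the following reasons. In the wild rows, a non-cyclic $G$ is generated by elements of $p$-power order. If $p\nmid|G|$, then $G$ acts faithfully on $\Lie A$ and is generated by non-central elements of order $3$ or $4$. Such an element is not a scalar, so its eigenvalues are the two primitive roots of unity of its order, and its determinant is one.

For the cyclic sporadic rows, restrict from $Q_{16}$, $Q_{20}$ or $Q_{24}$. A generator is conjugate to its inverse in the larger group, so its eigenvalues on $\Lie A$ are $\zeta^{\pm1}$ for some $\zeta$. This also covers $C_5$ for $p=2$.

Restricting from $\bT$ to $Q_8$ gives $4D_4+3A_1$, by Lemma~\ref{orbits}. The rational Tate module $V_2A$ is free of rank one over the division algebra $(-1,-1)_{\Q_2}$, so it contains a lattice isomorphic to $\Z_2[i,j]$. On the corresponding isogenous surface, the $2$-torsion is the regular representation of $\overline G=C_2^2$ over $\FF_2$. It has two fixed vectors, which gives $2D_4+3A_3+2A_1$.

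\subsection{Actions without a fixed point}
Let $p\neq2$, and let $G\ni\iota$ act rigidly on $A$, fixing the origin. Consider all actions with this linear part. After conjugating by a translation we may assume that $\iota$ acts as $-1$. Then $g\mapsto g(0)$ is a cocycle of $\overline G$ with values in $V=A[2]$, and every cocycle arises in this way. Hence these actions, up to conjugation by translations, are classified by $H^1(\overline G,V)$. The zero class is the only one with a fixed point.

\begin{proposition}\label{cohomology}
The group $H^1(\overline G,V)$ has order $4$ for $G=\bT,\bI$, and order $2$ for $G=\bO,Q_{16}$.
\end{proposition}
\begin{proof}
Write $\overline G=\langle x,y,z\mid x^a=y^b=z^c=xyz=1\rangle$. The triple $(a,b,c)$ is $(2,3,3)$, $(2,3,5)$, $(2,3,4)$, $(2,2,4)$ for $\bT$, $\bI$, $\bO$, $Q_{16}$ respectively.

A cocycle $u$ defines a rigid action, in which each element has a fixed point in $V$. So $u(g)\in(g-1)V$ for all $g$. Conversely, if $u_g\in(g-1)V$, then $(u_g,g)\in V\rtimes\overline G$ is conjugate to $g$ and has the same order. Therefore the cocycles are the kernel of
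\[
(x-1)V\times(y-1)V\times(z-1)V\longrightarrow V,\qquad(u_x,u_y,u_z)\longmapsto u_x+xu_y+xyu_z.
\]
The image is $(x-1)V+(xy-1)V$, which is the kernel of the map from $V$ to its coinvariants $V_G$. There are $16/|V^G|$ coboundaries. Hence
\[
|H^1(\overline G,V)|=\frac{16\,|V^G|\,|V_G|}{|V^x|\,|V^y|\,|V^z|}.
\]
For $\bT,\bI,\bO$ we have $V^y=0$, so $V^G=V_G=0$. The denominators are $4$, $4$, $8$ respectively. For $Q_{16}$, the groups $V^G$ and $V_G$ are non-zero, and they have order at most $|V^z|=2$. The quotient is then $64/32=2$.
\end{proof}

Twisting the actions above by a non-zero class gives every starred row for $\bT$, $\bO$, $\bI$ and $Q_{16}$, including the wild one. Twisting the rigid action of $\bT$, which we constructed for all $p\neq2$, and restricting to $Q_8$ gives $6A_3+A_1$. Together with Propositions \ref{groups}, \ref{necessary} and \ref{sing}, this proves Theorem~\ref{main}.

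\section{About the sporadic rows}\label{s:spor}

An isomorphism of pairs $(A,G)\to(A',G')$ is an isomorphism of varieties $A\to A'$ that carries $G$ onto $G'$.

\begin{proposition}\label{pairs}
Any two pairs over $k$ in the same sporadic row are isomorphic.
\end{proposition}
\begin{proof}
In the unstarred rows, take a fixed point as the origin.

\emph{Cyclic groups.} Let $g$ and $g'$ be generators of order $n$, acting on $A$ and $A'$. Choose them so that their eigenvalues on the cotangent spaces agree. Through them the ring $\Lambda=\Z[\zeta_n]$, which has rank four and class number one, acts on both surfaces.

Both surfaces are isogenous to $E^2$ with $E$ supersingular \cite[Theorem 4.2]{Oo}, and $\End^0(E^2)$ is a central simple $\Q$-algebra of degree four. By the Skolem--Noether theorem, $\Hom_\Lambda(A,A')$ has rank one over $\Lambda$. Let $\phi$ be a generator. For every prime $\ell$, including $p$, the map
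\[
\Hom(A,A')\otimes\Z_\ell\longrightarrow\Hom(A[\ell^\infty],A'[\ell^\infty])
\]
is bijective, since it is injective with torsion-free cokernel and both sides have rank $16$. So $\phi$ is an isomorphism provided that the $\ell$-divisible groups are $\Lambda$-linearly isomorphic for every $\ell$.

For $\ell\neq p$, both Tate modules are free of rank one over $\Lambda\otimes\Z_\ell$. For $\ell=p$, the two Dieudonn\'e modules have the same exponents $e_i$ in \eqref{eq:dieu}, and these exponents determine the module. Indeed, consider an orbit of length $d$ for multiplication by $p$, with exponent sum $s$. Then $p^{-s}F^d$ is a semilinear bijection of $M_i$, and it fixes a generator because $k$ is algebraically closed.

\emph{Binary dihedral groups with a fixed point.} By the cyclic case, we may assume that the groups are $\langle a,b\rangle$ and $\langle a,b'\rangle$ on the same surface, with $a$ of order $8$, $10$ or $12$. The element $u=b'b^{-1}$ commutes with $a$, so it lies in $\Z[a]$. From $b^2=b'^2=-1$ we get $u\bar u=1$. By Kronecker's theorem $u$ is a root of unity, so $u\in\langle a\rangle$ and the two groups coincide.

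\emph{The groups $\bO$ and $\bI$ with a fixed point.} It suffices to recover $G$ from its subgroup $Q=Q_{16}$ or $Q_{20}$. Let $\chi$ be the character of $G\subset\mathrm{SU}(2)$, and let $\chi'$ be its Galois conjugate. Since an element of order $n>1$ has characteristic polynomial $\Phi_n^{4/\varphi(n)}$, the character of $V_\ell A$ is $\chi+\chi'$. The restrictions of $\chi$ and $\chi'$ to $Q$ are distinct and irreducible. Hence $G$ and $Q$ have the same $\Q$-span in $\End^0(A)$, namely the totally definite quaternion algebra $D$ of Section~\ref{s:ex}. The elements of reduced norm one in the order $D\cap\End(A)$ form a finite subgroup of $\mathrm{SU}(2)$ containing $G$. This subgroup equals $G$, because $\bO$ and $\bI$ are maximal finite subgroups.

\emph{Starred rows.} The linear part is unique by the previous cases. For $Q_{16}$ and $\bO$, Proposition~\ref{cohomology} leaves a single non-zero class. For $\bI$, take $g$ of order five and put $\varepsilon=g_0+g_0^{-1}$. This element is central in $D$ and satisfies $\varepsilon^2+\varepsilon=1$, so it is an automorphism of $A$. It makes $H^1(\overline G,A[2])$ a line over $\Z[\varepsilon]/2=\FF_4$. Conjugation by $\varepsilon$ therefore permutes the three non-zero classes transitively.
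\end{proof}

\begin{lemma}\label{artin}
Let $Y$ be a normal K3 surface with the singularities of a sporadic row, in a characteristic allowed by that row. Then its resolution $X$ has Picard number $22$ and Artin invariant one.
\end{lemma}
\begin{proof}
The twenty exceptional curves and an ample class give Picard number at least $21$. By \cite{Ar74}, it is then $22$, and $\NS(X)$ has discriminant group $(\Z/p)^{2\sigma}$ with $\sigma\geq1$. By (R1), the exceptional curves span a lattice of discriminant prime to $p$. This lattice splits off $\NS(X)\otimes\Z_p$ with a complement of rank two, so $2\sigma\leq2$.
\end{proof}

Theorem~\ref{unique} follows from these two results, Section~\ref{s:ex} and Theorem~\ref{converse}, which we prove next.

\section{Recognising generalised Kummer surfaces}\label{s:conv}

One direction of Theorem~\ref{converse} follows from Theorem~\ref{main}. For the other, let $Y$ be a normal K3 surface with the singularities of a row that is allowed in characteristic $p$. Let $X$ be its minimal resolution, and let $Y_0=A_0/G$ be an example from Section~\ref{s:ex} in the same row. Comparing with $Y_0$, each singular point $P$ has completed local ring $k[[x,y]]^{H_P}$, where $H_P$ is its local fundamental group. Let $r_P$ be the number of exceptional curves over $P$.

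\subsection{Covers}
A \textbf{cover} of $Y$ is a finite surjection $Y'\to Y$ from a connected normal surface that is \'etale over $Y^{\sm}$. The points above $P$ have completed local rings $k[[x,y]]^H$ with $H\subset H_P$. By Lemma~\ref{form}(1), $Y'$ has only rational double points and its minimal resolution has $K\sim0$. If $Y'$ is singular, this resolution is a K3 or Enriques surface, so it has at most $21$ exceptional curves.

For $Y$, and likewise for any of its covers, define
\[
\delta(Y)=e(X)-\sum_P\Bigl(r_P+\frac1{|H_P|}\sum_{1\neq h\in H_P}i(h)\Bigr),\qquad i(h)=\dim_k\frac{k[[x,y]]}{(hx-x,\,hy-y)}.
\]
If $Z\to Y$ is a smooth Galois cover with group $\Gamma$, then the Lefschetz fixed point formula and the equality in \eqref{eq:euler} give
\begin{equation}\label{eq:delta}
\delta(Y)=e(Z)/|\Gamma|.
\end{equation}
Applying this to $A_0\to Y_0$ gives $\delta(Y_0)=0$. For a normal K3 surface, $\delta$ depends only on the singularities, so $\delta(Y)=0$.

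If all the singularities are tame, then $i(h)=1$ and $\delta(Y)=e(Y^{\sm})+\sum_P1/|H_P|$ is the orbifold Euler number. In this case $\delta$ is multiplied by $\ell$ in a cyclic cover of prime degree $\ell\neq p$. This is because $e$ is multiplicative in \'etale Galois covers of degree prime to $p$, by \cite[Theorem 3.2]{DL}.

The next lemma is a uniform version of the discriminant length argument used over $\mathbb C$ in \cite{Ni75,Ga,Ro}.

\begin{lemma}\label{tame}
Let $Y'$ be a singular cover of $Y$, possibly $Y$ itself, with $\delta(Y')=0$. Suppose that the orders of its local fundamental groups are divisible only by two given primes $\ell_1,\ell_2\neq p$. Then $Y'$ has a cyclic cover of degree $\ell_1$ or $\ell_2$.
\end{lemma}
\begin{proof}
Let $X'$ be the resolution, $n$ the number of singular points, and $r=\sum r_P$. Each singular point satisfies
\[
r_P+\tfrac12>\tfrac{11}{12}\bigl(r_P+1-1/|H_P|\bigr).
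\]
Indeed, this is equivalent to $r_P+11/|H_P|>5$, which is clear for $r_P\geq5$ and is checked directly for $A_1,A_2,A_3,A_4,D_4$. Summing and using $\delta(Y')=0$, we get
\[
r+n/2>\tfrac{11}{12}\,e(X')\geq e(X')-2=b_2(X').
\]
No $H_P$ is $\bI$, so each $H_P^{\mathrm{ab}}$ is non-trivial. Hence, for some $\ell\in\{\ell_1,\ell_2\}$, the discriminant group $\bigoplus H_P^{\mathrm{ab}}$ of the exceptional lattice has $\ell$-rank at least $n/2>b_2(X')-r$.

Suppose that $H^1(Y'^{\sm},\Z/\ell)=0$. Then $H^1(X',\Z/\ell)=0$, so $H^2(X',\Z/\ell)$ is a non-degenerate bilinear space of dimension $b_2(X')$. By the Gysin sequence, the $r$ exceptional curves have linearly independent classes in it. The radical of their span has dimension at most $b_2(X')-r$. But this dimension equals the $\ell$-rank above, a contradiction.
\end{proof}

For the wild rows we use Artin--Schreier covers. Matsumoto \cite[Section 7]{Ma} constructed such covers in order to recognise quotients of K3 surfaces.

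\begin{lemma}\label{wild}
A normal K3 surface $Y$ with the singularities of a wild row, in the characteristic of that row, has a cover of degree $p$ which is either smooth or a normal K3 surface with the singularities of a wild or classical row allowed in characteristic $p$.
\end{lemma}
\begin{proof}
We have $h^1(\calO_Y)=0$ and $h^2(\calO_Y)=1$, so the Artin--Schreier sequence gives $\dim H^2(Y,\Z/p)\leq1$. Local cohomology gives an exact sequence
\[
H^1(Y^{\sm},\Z/p)\longrightarrow\bigoplus_P\Hom(H_P,\Z/p)\longrightarrow H^2(Y,\Z/p).
\]
Let $P_1,P_2$ be the first two singular points listed in the row. Each $H_{P_i}$ has a unique normal subgroup of index $p$. So there is a $\Z/p$-cover $Y'\to Y$ that is ramified over at least one of $P_1,P_2$ and nowhere else. By (R1), (R3) and (R4), the point above a ramified point is as follows.
\[
\begin{array}{l|cccc|ccc}
 & \multicolumn{4}{c|}{p=2} & \multicolumn{3}{c}{p=3}\\
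\text{in }Y & D_4^1,\ D_8^2 & E_7^3 & E_6^1 & E_8^4 & E_6^1 & E_7^1 & E_8^2\\
\text{in }Y' & \text{smooth} & D_4^1 & A_2 & E_6^1 & \text{smooth} & A_1 & D_4
\end{array}
\]
Every other singular point has $p$ preimages of the same type.

In the row $2D_8^2$, the cover is smooth or has singularities $2D_8^2$. In each of the other rows, ramification over only one point would give at least $24$ exceptional curves. So both points are ramified, and the singularities change as follows.
\[
\begin{array}{rcl@{\qquad}rcl}
4D_4^1&\leadsto&4D_4^1 & 3E_6^1&\leadsto&3E_6^1\\
2E_7^3+D_4^1&\leadsto&4D_4^1 & E_7^1+E_6^1+5A_1&\leadsto&16A_1\\
E_6^1+D_4^1+4A_2&\leadsto&9A_2 & E_8^2+E_6^1+D_4+A_1&\leadsto&4D_4+3A_1\\
E_8^4+E_7^3+2A_2&\leadsto&E_6^1+D_4^1+4A_2 & E_7^1+E_6^1+2A_3&\leadsto&6A_3+A_1
\end{array}
\]
Whenever $Y'$ is singular it has at least $16$ exceptional curves, so its resolution is K3.
\end{proof}

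\subsection{The solvable groups}

\begin{proof}[Proof of Theorem~\ref{converse} for $G\neq\bI$]
At most two primes divide $|G|$. The hypotheses of Lemma~\ref{tame} pass to the cover it produces, as long as that cover is singular. Applying Lemmas \ref{wild} and \ref{tame} repeatedly, we therefore find either a smooth cover of $Y$ or covers of arbitrarily large degree.

A Galois cover with group $\Gamma$ that is singular above $P$ has at least $|\Gamma|/|H_P|$ singular points, so $|\Gamma|\leq21|H_P|$. The Galois closure of a smooth cover is smooth, by purity. Hence in both cases $Y$ has a smooth Galois cover $Z$, with group $\Gamma$ say. We have $K_Z\sim0$, and $e(Z)=0$ by \eqref{eq:delta}.

Suppose that $Z$ is not abelian, so that $b_1(Z)=b_2(Z)=2$. Then \eqref{eq:euler} forces $\sum r_P=20$, and $\Gamma$ acts trivially on $H^2(Z,\Q_\ell)$. The row is thus sporadic, so some $g\in\Gamma$ of order $5$, $8$ or $12$ has a fixed point. The Albanese variety of $Z$ is an elliptic curve, so $g$ acts on $H^1(Z,\Q_\ell)$ with order $1,2,3,4$ or $6$. Some non-trivial power of $g$ therefore acts trivially on all cohomology groups, and has Lefschetz number $e(Z)=0$. This is impossible, since its fixed set is finite and non-empty.

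So $Z$ is an abelian surface and $Y=Z/\Gamma$.
\end{proof}

\subsection{The binary icosahedral group}
As $\bI$ is perfect, cyclic covers are of no use here. However, $p\geq7$, so we can use the following theorem of Ogus \cite[Theorem II]{Og}. For $p\geq5$, an isometry between the N\'eron--Severi lattices of two supersingular K3 surfaces that respects the ample cones and the periods is induced by an isomorphism. For Artin invariant one, the period is one of the two isotropic lines in $(\NS^\vee/\NS)\otimes k$, and Frobenius exchanges these two lines.

\begin{proof}[Proof of Theorem~\ref{converse} for $G=\bI$]
Let $R\subset N=\NS(X)$ be the lattice spanned by the exceptional curves, and let $L=R^\perp$. By Lemma~\ref{artin}, $L$ has signature $(1,1)$ and $N^\vee/N\cong(\Z/p)^2$. We first show that the pair $(N,R)$ depends only on $p$ and the row, using the theory of discriminant forms \cite{Ni79}.

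The discriminant forms of $D_4$, $A_4$ and $2A_2$ have no non-zero isotropic element. The form of $D_7+D_5$ is $-(7a^2+5b^2)/4\bmod2$ on $(\Z/4)^2$. Its only non-zero isotropic element is $(2,2)$, which gives the overlattice $D_{12}$. By Riemann--Roch, every root of $N$ in $R\otimes\Q$ lies in $R$. Hence $R$ is primitive in $N$.

It follows that $L^\vee/L\cong R^\vee/R\oplus(\Z/p)^2$. Since $L$ has rank two, $L=L_1(mp)$ for an integral lattice $L_1$ of determinant $-5$. Here $m=6$ in the unstarred row and $m=12$ in the starred row. The form of $D_4$ takes integer values, so $L_1$ is even in the first case. The form of $D_7+D_5$ takes the value $-7/4$, so $L_1$ is odd in the second. Primitive binary forms of discriminant $5$ form a single class, as do those of discriminant $20$. So $L$ is determined.

Moreover, every isometry of $R^\vee/R$ lifts to $R$. For $D_4$ the isometry group is $\mathfrak S_3$, for $A_4$ it is $\pm1$, and for $2A_2$ it consists of the signed permutations. For $D_7+D_5$ it consists of the sign changes, since the values $-7/4$ and $-5/4$ occur only at $(\pm1,0)$ and $(0,\pm1)$ respectively. All these isometries lift. So the gluing of $R$ and $L$ is unique as well.

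Let $X_0$ be the resolution of $Y_0$ and $R_0$ its exceptional lattice. We obtain an isometry $\phi\colon N\to\NS(X_0)$ with $\phi(R)=R_0$. Let $h\in L$ be the pull-back of an ample class on $Y$. On an abelian surface, a class of positive square is ample up to sign. So, after replacing $\phi$ by $-\phi$ if necessary, $\phi(h)$ is the pull-back of an ample $\Q$-divisor on $Y_0$.

After composing with an element of the Weyl group of $R_0$, we may assume that $\phi$ maps exceptional curves to exceptional curves. Take $v\in R\otimes\Q$ with positive degree on each exceptional curve. Then $h+tv$ and $\phi(h+tv)$ are both ample for small $t>0$, so $\phi$ respects the ample cones.

Replacing $(A_0,G)$ by its base change along the Frobenius automorphism of $k$ preserves all of this and conjugates the period. So we may assume that $\phi$ also respects the periods. By Ogus's theorem, $\phi$ is induced by an isomorphism $X\cong X_0$. This isomorphism matches the exceptional curves, so $Y\cong Y_0$.
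\end{proof}

\end{document}
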